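\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{Determinant maximization with no loss via resource augmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a positive semidefinite $d\times d$ matrix $A_0$ and vectors $v_i\in\R^d$, we want a set $B$ maximizing $\det(A_0+\sum_{i\in B}v_iv_i^T)$. Under one matroid constraint, a loss of $e^{\Omega(d)}$ is unavoidable unless $\mathrm{P}=\mathrm{NP}$, and under two there is no finite approximation factor. We show that the loss disappears once the constraints are relaxed by a factor depending only on their number. For $k$ matroids, a deterministic polynomial-time algorithm finds a set of value at least $\OPT$ that is a union of $O(k)$ independent sets in each matroid. For $k=1$, five sets suffice.

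For a fixed number of knapsack constraints, four times the budgets suffice. This gives a $4$-approximation for finding the cheapest set that reaches a prescribed log-determinant, where the greedy guarantee is logarithmic. All results hold for every multi-affine log-concave polynomial. The main ingredient is a rounding procedure whose loss is proportional to the fractional part of the solution. Scaling the solution up gains more than this procedure loses.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

In determinant maximization, we are given vectors $v_1,\dots,v_n\in\R^d$ and a matrix $A_0\succeq0$, and we look for a feasible set $B\subseteq[n]$ maximizing
\begin{equation}\label{eq:det}
\det\Big(A_0+\sum_{i\in B}v_iv_i^T\Big).
\end{equation}
With $A_0=0$, this is D-optimal design without repetitions. With $A_0=I$, half the logarithm of \eqref{eq:det} is the information that noisy linear measurements give about a standard Gaussian signal, a common objective in sensor selection \cite{JB09,SBV10}. Feasibility typically expresses budgets, quotas on several attributes, or degree bounds.

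The case of a single matroid constraint is now well understood. Nikolov \cite{Nik15} gave an $e^{d+o(d)}$-approximation for choosing $d$ vectors, and a factor $e^{\Omega(d)}$ is necessary unless $\mathrm P=\mathrm{NP}$ \cite{DEFM15}. For general matroids, the optimal value can be estimated within $e^{O(d)}$ \cite{NS16,AO17,AOV18,MNST20}, but for several years the best factor for finding a solution was $d^{O(d)}$ \cite{BLPST22}. Bansal, Li, Singh and Xu \cite{BLSX26} closed this gap with a deterministic $e^{14d}$-approximation, which extends to real stable polynomials. We refer to their paper for the history, including the partition matroid case. The approximate counting algorithm of Chen and Liu \cite{CL26} leads to a randomized $e^{2d+o(d)}$-approximation, even for completely log-concave polynomials; see \cite[Remark 1.4]{BLSX26} and \cite{E2d}.

With two matroids, it is NP-hard even to decide whether the optimum is positive: coordinate vectors and two partition matroids encode three-dimensional matching. So the constraints have to be relaxed. For \emph{linear} objectives, iterative rounding reaches the optimal value with a bounded violation. Kir\'aly, Lau and Singh \cite{KLS12} proved this for degree bounds, and Linhares, Olver, Swamy and Zenklusen \cite{LOSZ20} for $k$ matroid constraints. For determinants, Lau and Zhou \cite{LZ22} handle several knapsack constraints, provided that every budget exceeds the largest cost by a factor of order $d$.

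A closely related problem is to find the cheapest set whose value \eqref{eq:det} reaches a given target. For $A_0\succ0$, this is an instance of submodular cover, and the greedy algorithm achieves a logarithmic factor \cite{Wol82}. No constant factor is possible for general submodular functions \cite{Fei98}.

To our knowledge, it was open whether a bounded relaxation of the constraints suffices to recover the optimal determinant, and whether the covering problem has a constant-factor approximation. If $A_0=0$ and vectors may be repeated, one can compensate for a loss of $C^d$ by taking $\lceil C\rceil$ copies of each chosen vector. This is not available when a vector can be chosen only once, and it does not help with $k\ge2$ matroids, where no $C^d$-approximation exists.

\subsection{Our results}

We answer both questions positively. We call a nonzero polynomial $p(x)=\sum_{S\subseteq[n]}p_Sx^S$ \emph{admissible} if its coefficients are nonnegative and $\log p$ is concave on $\R_{>0}^n$. Examples are $\det(A_0+\sum_ix_iv_iv_i^T)$ and all multi-affine completely log-concave (Lorentzian) polynomials \cite{AOV18,BH20}. We write $p(B)=p(\one_B)$, and $\OPT$ is the maximum of $p(B)$ over feasible sets. A set is \emph{$q$-independent} in a matroid if it is a union of $q$ independent sets. All our algorithms are deterministic and access $p$ through an evaluation oracle.

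\begin{theorem}\label{thm:matroids}
Let $p$ be admissible, and let $\cM_1,\dots,\cM_K$ be matroids on subsets $E_1,\dots,E_K$ of $[n]$, with every element in at most $k\ge1$ of them. There is a polynomial-time algorithm that finds a set $B$ with
\[ p(B)\ge\OPT \]
such that each $B\cap E_\ell$ is $\lfloor(13k-3)/2\rfloor$-independent in $\cM_\ell$. For the guarantee $p(B)\ge(1-\eps)\OPT$, the bound improves to $\lfloor(9k-3)/2\rfloor$, and the running time is polynomial in $1/\eps$.
\end{theorem}

For a single matroid, the two bounds are $5$ and $3$. Note that $1-\eps$ is the total loss, not a loss per dimension.

\begin{theorem}\label{thm:knapsack}
Let $p$ be admissible and let $m$ be fixed. Given $m$ knapsack constraints $c_j(B)\le b_j$, one can find in polynomial time a set with $p(B)\ge\OPT$ and $c_j(B)\le4b_j$ for all $j$. For $p(B)\ge(1-\eps)\OPT$, budgets $1.8\,b_j$ suffice.
\end{theorem}

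\begin{corollary}\label{cor:cover}
There is a polynomial-time $4$-approximation algorithm for finding a set of minimum cost whose determinant \eqref{eq:det}, or more generally whose value $p(B)$, is at least a given target.
\end{corollary}

Multi-affinity is essential here. For a set system, the polynomial $\prod_u\sum_{i:\,u\in S_i}x_i$ is log-concave, and it is positive at $\one_B$ exactly when $B$ is a cover.

If a simply exponential loss is acceptable, the violation can be smaller.

\begin{theorem}\label{thm:small}
Let $p$ be admissible of degree $d\ge1$, and consider any number of matroid and knapsack constraints. Let integers $q_\ell\ge1$ and reals $\tau_j>0$ satisfy
\[ \sum_{\ell:\,i\in E_\ell}\frac1{q_\ell}+\sum_j\frac{c_{ji}}{\tau_j}\le\sigma<1\qquad\text{for all }i\in[n]. \]
In time polynomial in the input size, $1/\eps$ and $1/(1-\sigma)$, one can find a set $B$ with
\[ p(B)\ge\exp\Big(-\Big(\frac1{1-\sigma}+\eps\Big)d\Big)\,\OPT \]
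such that each $B\cap E_\ell$ is $q_\ell$-independent and $c_j(B)<b_j+\tau_j$ for all $j$.
\end{theorem}

The corresponding condition for linear objectives in \cite{LOSZ20} is $\sum_{\ell:\,i\in E_\ell}1/q_\ell\le1$. As an example, suppose that every element lies in at most $k$ groups, each with an integer upper quota. Then we get an $e^{(k+1+\eps)d}$-approximation that exceeds each quota by at most $k$.

We make no claim that our constants are optimal. We also do not resolve the question in \cite{BLSX26} of a deterministic $e^{O(d)}$-approximation for completely log-concave polynomials that satisfies a matroid constraint exactly. That would be the excluded case $\sigma=1$.

\subsection{Our techniques}

We round a fractional solution by moving along directions in which a regularized objective is convex. This scheme is due to \cite{BLSX26}, as are the regularizer $(1-z)\log(1-z)$ and the idea of finding a direction by a trace estimate followed by Cauchy--Schwarz. We simplify the matroid constraints along the way by the iterative refinement of \cite{LOSZ20}.

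Our first observation is that these two methods count the same quantity. Refinement bounds the number of binding constraints in terms of $\sum_i(1-z_i)$, taken over the fractional coordinates. We show that log-concavity alone provides almost exactly this many good directions. In particular, we do not need the negative correlation property used in \cite{BLSX26}.

The second observation is that the loss can be charged to the fractional coordinates alone. Scaling the solution up gains value on precisely these coordinates, and at a scaling factor of $3$ the gain exceeds the loss. Finally, a correlation inequality lets us remove the remaining factor $1-\eps$ by solving two linear problems.

\section{Preliminaries}

Logarithms are natural. The input includes an integer $L$ such that the nonzero coefficients of $p$ lie in $[2^{-L},2^L]$. For \eqref{eq:det}, one can take $L$ polynomial in the input size. Setting variables to $0$ or $1$ preserves admissibility, unless the result is zero.

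\paragraph{Distributions.}
For $x\ge0$ with $p(x)>0$, let $\mu_x(S)=p_Sx^S/p(x)$. For a distribution $\nu$ on subsets of $[n]$, let $a_i(\nu)=\Pr_\nu[i\in S]$, and let $H(\nu)$ be its entropy. If $p_Sy^S>0$ on the support of $\nu$, we define
\[ \val_y(\nu)=H(\nu)+\E_{S\sim\nu}[\log(p_Sy^S)]. \]
Whenever $\supp\nu\subseteq\supp\mu_x$, we have the Gibbs identity
\begin{equation}\label{eq:gibbs}
\val_y(\nu)=\log p(x)-D_{KL}(\nu\|\mu_x)+\sum_{i:\,a_i(\nu)>0}a_i(\nu)\log\frac{y_i}{x_i}.
\end{equation}
In particular, $\val_y(\nu)\le\log p(y)$, with equality for $\nu=\mu_y$.

Let $a=a(\mu_x)$, and let $A$ be the covariance matrix of $\one_S$ under $\mu_x$. Both can be computed with the oracle. Since $p$ is multi-affine, $\diag(x)\,\nabla^2\log p(x)\,\diag(x)=A-\diag(a)$. Log-concavity therefore gives
\begin{equation}\label{eq:cov}
A\preceq\diag(a),\qquad A_{ii}=a_i-a_i^2 ,
\end{equation}
and this extends by continuity to $x$ with zero coordinates.

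\paragraph{Constraints.}
Matroids are given by independence oracles, and all costs are nonnegative rationals. A set $B$ is feasible if every $B\cap E_\ell$ is independent in $\cM_\ell$ and every $c_j(B)\le b_j$. Let $r_\ell$ be the rank function of $\cM_\ell$, and
\[ P=\{z\in[0,1]^n:\ z(U)\le r_\ell(U)\ \ \forall \ell,\ \forall U\subseteq E_\ell;\ \ \langle c_j,z\rangle\le b_j\ \ \forall j\}. \]
We discard elements that are infeasible by themselves, so that $\frac1n\one\in P$. A set $U$ is \emph{tight} in a matroid if $z(U)=r(U)$. The \emph{nullity} of a matroid is its size minus its rank.

We use the following standard facts \cite{GLS88,Sch03}. Separation, line search and finding tight sets in a matroid polytope take polynomial time. The $\alpha$-independent sets of a matroid form a matroid, with a polynomial-time independence oracle and rank function $\min_{U'\subseteq U}(|U\setminus U'|+\alpha\,r(U'))$.

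We assume $\OPT>0$. All our procedures have explicit time bounds, so we can return $\emptyset$ whenever a bound is exceeded or the output breaks the relaxed constraints.

\paragraph{Two convex programs.}
The next two lemmas are routine, and are proved in Appendix~\ref{sec:convex}. Products and exponentials of vectors are taken coordinatewise.

\begin{lemma}[Fitting]\label{lem:fit}
Let $y\in[0,1]^n$ with $p(y)>0$, and let $J\subseteq[n]$, $w\in[0,2]^J$, $\Gamma\ge1$ and $\delta\in(0,1)$. With $\Theta=(\Gamma+1)/\delta$, define
\[ F^*=\min_{\theta\in[0,\Theta]^J}\ \log p(ye^{-\theta})+\langle\theta,w\rangle , \]
where $\theta$ is extended by zero outside $J$.
\begin{itemize}
\item[(a)] If $a_i(\nu)\le w_i$ for all $i\in J$, then $\val_y(\nu)\le F^*$.
\item[(b)] If $F^*\ge\log p(\one)-\Gamma$, then in time polynomial in the input size, $\Gamma$ and $1/\delta$, we can find $x$ with $\supp x=\supp y$, $\val_y(\mu_x)\ge F^*-\delta$, and $a_i(\mu_x)\le w_i+\delta$ for all $i\in J$.
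\end{itemize}
\end{lemma}

\begin{lemma}[Relaxation]\label{lem:relax}
For $\zeta,\eps\in(0,1)$, in time polynomial in the input size, $1/\zeta$ and $1/\eps$, we can find positive vectors $z\in P$ and $x$ such that $a(\mu_x)\le(1+\zeta)z$ and $\val_z(\mu_x)\ge\log\OPT-\eps$.
\end{lemma}

\section{High-level overview}

\subsection{Prior techniques}

\paragraph{The relaxation.}
Lemma~\ref{lem:relax} approximately solves the program
\[ \max\{\val_z(\nu):\ z\in P,\ a(\nu)\le z\}, \]
a maximum-entropy form of the relaxations in \cite{NS16,MNST20,BLSX26}. For $z=\one_B$, the best value is $\log p(B)$. We think of $z_i$ as the extent to which element $i$ is selected, and of $a_i$ as the extent to which the polynomial uses it.

\paragraph{Regularized rounding.}
The relaxation is concave, so moving towards an integral point may lose value. In \cite{BLSX26}, a bounded regularizer is added, and one shows that the sum is convex along some feasible line. The count of directions there uses the fact that the covariance matrix of a homogeneous multi-affine stable polynomial is a graph Laplacian. This fails for general log-concave polynomials.

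\paragraph{Iterative refinement.}
In \cite{LOSZ20}, a matroid is split along tight sets until each piece imposes at most one equation. A piece of nullity at most $q-1$ can be forgotten, since all its subsets are $q$-independent.

\subsection{Intuition behind the new approach}

Let $\cA=\{i:0<z_i<1\}$ and $h=\sum_{i\in\cA}(1-z_i)$. Every piece that survives refinement contributes at least $q$ to $h$. With $k$ matroids, we therefore have to respect at most $kh/q$ equations. On the other side, suppose the regularizer has weight $\lambda$, and that $a_i\le\kappa z_i$ on $\cA$. We show that \eqref{eq:cov} gives a space of convex directions of dimension at least
\[ \Big(1-\frac\kappa\lambda\Big)h+(1-\kappa)\sum_{i\in\cA}z_i . \]
So we can always move if $k/q<1-\kappa/\lambda$. The total loss is at most $\lambda\sum_{i\in\cA}a_i$, measured at the start. For $\kappa=1$, this is Theorem~\ref{thm:small}.

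Now replace $z$ by $\min(\one,3z)$ before rounding, keeping $\nu$ fixed. The coordinates that reach $1$ cost nothing in the rounding. The others now satisfy $a_i\le z_i/3$, so $\lambda$ slightly above $1$ is enough for $q\approx3k/2$. Moreover, the value has grown by at least $\log3\cdot\sum_{i\in\cA}a_i$. Since $\log3>1$, the gain pays for the rounding.

\section{Algorithm and analysis for the rounding step}

Throughout this section, $\cA=\{i:0<z_i<1\}$ refers to the current vector $z$. We fix parameters
\[ \kappa\in(0,1],\qquad\sigma\in[0,1),\qquad\lambda\ge\tfrac12,\qquad\beta:=1-\sigma-\frac\kappa\lambda>0,\qquad\zeta:=\frac\beta{28n}. \]
We also fix integers $q_\ell\ge1$, weights $\omega_\ell\in[0,1]$ and tolerances $\tau_j>0$ such that for every element $i$,
\begin{equation}\label{eq:load}
\sum_{\ell:\,i\in E_\ell}\omega_\ell\le1-\kappa,\qquad
\sum_{\ell:\,i\in E_\ell}\frac{1-\omega_\ell}{q_\ell}+\sum_j\frac{c_{ji}}{\tau_j}\le\sigma .
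\end{equation}

\begin{theorem}\label{thm:round}
Let $\eps\in(0,1)$, $z\in P$ and $\supp x\subseteq\supp z$. Suppose that $\val_z(\mu_x)\ge-L-1$, and that $a=a(\mu_x)$ satisfies $a_i\le(\kappa+\zeta)z_i$ for $i\in\cA$. In time polynomial in the input size, $\lambda$, $1/\beta$ and $1/\eps$, we can find a set $B$ with
\[ \log p(B)\ge\val_z(\mu_x)-\lambda\sum_{i\in\cA}a_i-\eps \]
such that each $B\cap E_\ell$ is $q_\ell$-independent and $c_j(B)<b_j+\tau_j$ for all $j$.
\end{theorem}

Our potential is $\Phi=\val_{\varphi(z)}(\mu_x)$, where the function
\[ \varphi(t)=t\,(1-t)^{\lambda(1-t)/t},\qquad\varphi(0)=0,\quad\varphi(1)=1, \]
is applied coordinatewise. We have $e^{-\lambda}t\le\varphi(t)\le t$. The function $\psi(t)=t\log\varphi(t)=t\log t+\lambda(1-t)\log(1-t)$ satisfies $\psi''(t)=1/t+\lambda/(1-t)$. The algorithm uses the quantities
\[ \Gamma=2L+(1+\lambda)n+2,\quad
\eta=\min\Big\{\frac\zeta{8n},\Big(\frac\eps{12n\Gamma}\Big)^2\Big\},\quad
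\gamma=\frac{\beta\eta^2}{36n^2},\quad t_0=\frac{\beta\eta^2}{900n^2}, \]
\[ R=\Big\lceil\frac{4\Gamma}{\gamma t_0^2}\Big\rceil+4n(K+1)+1,\qquad
\delta=\frac1R\min\Big\{\frac\eps4,\frac{\zeta\eta}8\Big\}. \]

For each $\cM_\ell$, we maintain a family of minors, called \emph{pieces}, whose ground sets partition $E_\ell\cap\supp z$. Initially there is one piece, the restriction of $\cM_\ell$ to this set. Pieces and knapsack constraints are \emph{active} until they are retired. To \emph{clean} the instance, we apply the following rules as long as possible.
\begin{itemize}
\item If an active piece $\cM'$ has a nonempty proper tight subset $U$, split it into $\cM'|U$ and $\cM'/U$.
\item Retire an active piece of $\cM_\ell$ if its nullity is at most $q_\ell-1$.
\item Retire knapsack constraint $j$ if $\sum_{i\in\cA}c_{ji}(1-z_i)<\tau_j$.
\end{itemize}
After cleaning, the \emph{equations} on a vector $v\in\R^{\cA}$ are $v(E')=0$ for every active piece whose ground set $E'$ is tight, and $\langle c_j,v\rangle=0$ for every active knapsack constraint.

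\begin{algorithm}[H]
\caption{Rounding a fractional solution $(z,x)$}\label{alg:round}
\begin{algorithmic}[1]
\Loop
\State Clean. If nothing is active, \Return $B=\supp z$.
\State $a\gets a(\mu_x)$, \ $Z\gets\{i\in\cA:a_i<\eta\}$.
\If{$Z\ne\emptyset$} \Comment{deletion}
\State Set $z_i\gets0$ for $i\in Z$, and delete $Z$ from all pieces.
\State $\nu\gets\mu_x$ conditioned on $S\cap Z=\emptyset$.
\Else \Comment{move}
\State Take $u,v$ from Lemma~\ref{lem:direction}, with their common sign chosen as in Lemma~\ref{lem:move}.
\State Take the largest $t\le t_0$ with $z+tv$ in $[0,1]^n$ and in the polytopes of the active pieces.
\State $z\gets z+tv$, \ $\nu(S)\gets(1+t\langle u,\one_S-a\rangle)\,\mu_x(S)$.
\EndIf
\State Obtain a new $x$ from Lemma~\ref{lem:fit}(b), with $y=\varphi(z)$, $J=\cA$ and $w_i=a_i(\nu)$.
\EndLoop
\end{algorithmic}
\end{algorithm}

We describe the algorithm in exact arithmetic. Appendix~\ref{sec:bits} deals with precision.

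\subsection{Analysis of the refinement procedure}

The vector $z$ always lies in the polytope of every active piece. Indeed, deletions and moves preserve this property. If $U$ is tight and $U'$ is disjoint from $U$, then $z(U')\le r(U\cup U')-r(U)$, so splitting preserves it too. Since $z$ is positive on the pieces, active pieces have no loops. Active knapsack constraints also remain satisfied.

\begin{lemma}\label{lem:feasible}
If Algorithm~\ref{alg:round} returns $B$, then each $B\cap E_\ell$ is $q_\ell$-independent, and $c_j(B)<b_j+\tau_j$ for all $j$.
\end{lemma}

\begin{proof}
An independent set of $\cM'|U$ together with an independent set of $\cM'/U$ is independent in $\cM'$. By induction, a union of independent sets, one from each piece of $\cM_\ell$, is independent in $\cM_\ell$. When a piece is retired, it consists of a basis and at most $q_\ell-1$ non-loop elements. So it is $q_\ell$-independent, and later deletions do not affect this. The first claim follows.

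The support of $z$ never grows. For the vector $z$ at the time when constraint $j$ is retired, we thus have
\[ c_j(B)\le\langle c_j,z\rangle+\sum_{i\in\cA}c_{ji}(1-z_i)<b_j+\tau_j.\qedhere \]
\end{proof}

\begin{lemma}\label{lem:count}
Suppose that something is active after cleaning. Then all active pieces are contained in $\cA$, we have $\sum_{i\in\cA}(1-z_i)\ge1$, and the number $N$ of equations satisfies
\[ N\le\sum_{i\in\cA}\big[(1-\kappa)z_i+\sigma(1-z_i)\big]. \]
\end{lemma}

\begin{proof}
If $z_i=1$, then $\{i\}$ is tight, so it has been split off and retired. The ground set $E'$ of an active piece of $\cM_\ell$ has $\sum_{i\in E'}(1-z_i)\ge|E'|-r(E')\ge q_\ell$. If it is tight, then also $z(E')=r(E')\ge1$, and hence
\[ \sum_{i\in E'}\Big[\omega_\ell z_i+\frac{1-\omega_\ell}{q_\ell}(1-z_i)\Big]\ge1 . \]
An active knapsack constraint has $\sum_{i\in\cA}(c_{ji}/\tau_j)(1-z_i)\ge1$. We add up these inequalities. Pieces of the same matroid are disjoint, so \eqref{eq:load} gives the bound on $N$. Finally, any active piece or knapsack constraint shows that $\sum_{i\in\cA}(1-z_i)\ge1$, because $q_\ell\ge1$ and $c_{ji}/\tau_j<1$.
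\end{proof}

\subsection{Finding a convex direction}

Suppose that the algorithm is about to make a move, so that $a_i\ge\eta$ on $\cA$. Assume that $\rho_i:=a_i/z_i\le\kappa+2\zeta$ on $\cA$; we verify this invariant later. In particular, $\rho_i\le2$ and $z_i\ge\eta/2$. Let $A$ be the covariance matrix of $\mu_x$, and for $i\in\cA$ define
\[ g_i=\frac\lambda{1-z_i+2\zeta},\qquad W_i=\frac{\rho_i}{1/z_i+g_i}=\frac{a_i}{1+z_ig_i}. \]
We write $W$ for the diagonal matrix with these entries. Vectors in $\R^{\cA}$ are extended by zero.

\begin{lemma}\label{lem:direction}
We can find $u\in\R^{\cA}$ with $\|u\|_1=1$ and $u^T(A-W)u\ge\gamma$, such that the vector $v\in\R^{\cA}$ given by $v_i=(Au)_i/\rho_i$ satisfies the equations.
\end{lemma}

\begin{proof}
Let $\Lambda$ be diagonal with $\Lambda_{ii}=(a_i-W_i)^{-1/2}$, and let $Y=\Lambda(A_{\cA\cA}-W)\Lambda$. By \eqref{eq:cov}, we have $Y\preceq I$ and $Y_{ii}=1-s_i$, where
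\[ s_i=\frac{a_i^2}{a_i-W_i}=a_i+\frac{\rho_i}{g_i}
=\rho_iz_i+\frac{\rho_i(1-z_i+2\zeta)}\lambda
\le\kappa z_i+\frac\kappa\lambda(1-z_i)+14\zeta . \]
Here we used $\rho_i\le\kappa+2\zeta\le2$ and $\lambda\ge1/2$. Since $1-\kappa/\lambda=\sigma+\beta$, Lemma~\ref{lem:count} gives
\[ \tr Y\ge\sum_{i\in\cA}\big[(1-\kappa)z_i+(\sigma+\beta)(1-z_i)\big]-14n\zeta\ge N+\frac\beta2 . \]
All eigenvalues of $Y$ are at most $1$. Therefore $|\cA|>N$, and the $(N+1)$-st largest eigenvalue is at least $\beta/(2n)$. For $u=\Lambda y$, the equations on $v$ are $N$ homogeneous linear conditions on $y$. So some unit vector $y$ in the span of the top $N+1$ eigenvectors satisfies them, and it has $y^TYy\ge\beta/(2n)$.

An approximate eigenvector computation on the solution space finds a unit vector $y$ with $y^TYy\ge\beta/(4n)$. As $s_i\le9$, we have $\Lambda_{ii}^2=s_i/a_i^2\le9/\eta^2$, and so $\|\Lambda y\|_1^2\le9n/\eta^2$. The vector $u=\Lambda y/\|\Lambda y\|_1$ has the required properties.
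\end{proof}

\subsection{Analysis of the potential}

We first bound the effect of one move and of one deletion. In both lemmas, $z'$ denotes the updated vector, and $\Phi$ is the potential before the update.

\begin{lemma}\label{lem:move}
The common sign of $u$ and $v$ can be chosen so that after the move, $\nu$ is a probability distribution,
\[ \val_{\varphi(z')}(\nu)\ge\Phi+\frac{\gamma t^2}4-\delta, \]
and for all $i\in\cA$, we have $a_i(\nu)=\rho_iz_i'$ and $z'_i\ge z_i/2$.
\end{lemma}

\begin{proof}
Let $f(S)=\langle u,\one_S-a\rangle$. Under $\mu_x$, this function has mean zero, $|f|\le1$, and $\E f^2=u^TAu\le1$. Hence $\nu=(1+tf)\mu_x$ is a distribution, with marginals $a+tAu$. For $i\in\cA$, this gives $a_i(\nu)=\rho_iz_i'$. Also, $|(Au)_i|=|\E[\one_{i\in S}f]|\le a_i$. So $|v_i|\le z_i$, and $z_i'\ge(1-t_0)z_i\ge z_i/2$.

Coordinates with $z_i=1$ have $\log\varphi(z_i)=0$. Thus \eqref{eq:gibbs} reads
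\begin{equation}\label{eq:after}
\val_{\varphi(z')}(\nu)=\log p(x)-\sum_{i\in\supp x}(a+tAu)_i\log x_i-D_{KL}(\nu\|\mu_x)+\sum_{i\in\cA}\rho_i\,\psi(z_i+tv_i).
\end{equation}
At $t=0$, this is $\Phi$. For $|s|\le1/2$, we have $(1+s)\log(1+s)\le s+(1+|s|)s^2/2$. Therefore
\[ D_{KL}(\nu\|\mu_x)\le\frac{t^2}2\,(u^TAu+t). \]
Our parameters satisfy $t_0\le\zeta$ and $t_0\le\zeta\eta^2/32\le\lambda\zeta z_i^2/4$. For $|s|\le t_0$ with $z_i+s<1$, it follows that
\[ \psi''(z_i+s)\ge\frac1{z_i}-\frac{\lambda\zeta}4+\frac\lambda{1-z_i+\zeta}\ge\frac1{z_i}+g_i=\frac{\rho_i}{W_i}. \]
Taylor's theorem applied to \eqref{eq:after} now gives
\[ \val_{\varphi(z')}(\nu)\ge\Phi+t\Delta+\frac{t^2}2\Big[\sum_{i\in\cA}\frac{(Au)_i^2}{W_i}-u^TAu-t\Big], \]
where $\Delta=\sum_{i\in\cA}(Au)_i\psi'(z_i)-\sum_{i\in\supp x}(Au)_i\log x_i$ is linear in $u$. We compute $\Delta$ to accuracy $\delta/2$ and choose the sign so that $\Delta\ge-\delta$.

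Finally, $(Au)_i^2/W_i\ge2u_i(Au)_i-W_iu_i^2$. So the bracket is at least $u^T(A-W)u-t\ge\gamma-t_0\ge\gamma/2$.
\end{proof}

\begin{lemma}\label{lem:delete}
Suppose that $\Phi\ge\log p(\one)-\Gamma$, and that $a_i/z_i\le2$ on $\cA$. After the deletion of $Z$, we have $\val_{\varphi(z')}(\nu)\ge\Phi-6\Gamma|Z|\sqrt\eta$. For $i\in\cA\setminus Z$, we have $a_i(\nu)/z_i\le a_i/z_i+4|Z|\eta$.
\end{lemma}

\begin{proof}
Let $\pi=\Pr_{\mu_x}[S\cap Z\ne\emptyset]\le|Z|\eta\le1/2$. The second claim follows from $a_i(\nu)\le a_i/(1-\pi)$.

For the first, write $\mu_x=(1-\pi)\nu+\pi\bar\nu$, where $\nu$ and $\bar\nu$ have disjoint supports. The binary entropy of $\pi$ is at most $2\sqrt\pi$, and $\val_{\varphi(z)}(\bar\nu)\le\log p(\one)\le\Phi+\Gamma$. Hence
\[ \Phi\le2\sqrt\pi+(1-\pi)\val_{\varphi(z)}(\nu)+\pi(\Phi+\Gamma). \]
Rearranging, $\val_{\varphi(z)}(\nu)\ge\Phi-6\Gamma\sqrt\pi$. This value is unchanged when $z$ is replaced by $z'$, because $\nu$ avoids $Z$.
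\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Since $\varphi(t)\ge e^{-\lambda}t$ and $\varphi(1)=1$, the initial potential satisfies
\[ \Phi_0\ge\val_z(\mu_x)-\lambda\sum_{i\in\cA}a_i\ge-L-1-\lambda n . \]
As $\log p(\one)\le L+n$, we get $\Phi_0-\eps\ge\log p(\one)-\Gamma$.

\paragraph{Invariants.}
We claim that during the first $R$ iterations, both $\mu_x$ and $\nu$ have value at least $\Phi_0-\eps$, and their ratios $a_i/z_i$ on $\cA$ are at most $\kappa+2\zeta$. We argue by induction. As long as the claim holds, Lemmas~\ref{lem:direction}--\ref{lem:delete} apply. By Lemma~\ref{lem:fit}(a), so does Lemma~\ref{lem:fit}(b).

At every call to Lemma~\ref{lem:fit}, we have $z_i\ge\eta/4$ on $\cA$. So a call loses at most $\delta$ in value, and raises each ratio by at most $4\delta/\eta$. A move loses at most $\delta$ and preserves the ratios. At most $n$ elements are ever deleted. The total loss in value is therefore at most $2R\delta+6\Gamma n\sqrt\eta\le\eps$. The total increase of a ratio is at most $4R\delta/\eta+4n\eta\le\zeta$. This proves the claim.

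\paragraph{Termination.}
The potential never exceeds $\log p(\one)$, so the gains $\gamma t^2/4$ add up to at most $\Gamma$. Hence at most $4\Gamma/(\gamma t_0^2)$ moves have $t=t_0$.

Consider a move with $t<t_0$. After cleaning, no nonempty proper subset of an active piece is tight, and $v$ preserves the tight ground sets. Moreover, no coordinate reaches $0$ in a move. So one of three events occurs: a coordinate reaches $1$, a piece can be split, or the ground set of a piece becomes tight.

The first event occurs at most $n$ times, and the second at most $n$ times per matroid. The third occurs at most $3n$ times per matroid. Indeed, a matroid has at most $2n$ pieces over the whole run, and a tight ground set stays tight until one of its elements is deleted. Together with the deletions, this accounts for at most $4n(K+1)$ iterations. So the algorithm stops within $R$ iterations.

At the end, $\Phi_0-\eps\le\Phi\le\log p(\varphi(z))\le\log p(B)$. Lemma~\ref{lem:feasible} completes the proof.
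\end{proof}

\section{Scaling the fractional solution}

We now combine the relaxation with the rounding step. For \eqref{eq:load} below, the matroids and costs are those of the original instance.

\begin{proposition}\label{prop:scale}
Let $\alpha\ge1$ be rational, and an integer if there are matroid constraints. Suppose that the parameters of Theorem~\ref{thm:round} satisfy \eqref{eq:load} with $\kappa=1/\alpha$. If $p$ has degree $d$, we can find in polynomial time a set $B$ with
\[ \log p(B)\ge\log\OPT-\max\{\lambda-\log\alpha,\,0\}\cdot d-\eps \]
such that each $B\cap E_\ell$ is $\alpha q_\ell$-independent and $c_j(B)<\alpha b_j+\tau_j$ for all $j$.
\end{proposition}

\begin{proof}
Take $z$ and $x$ from Lemma~\ref{lem:relax}, with accuracy $\eps/2$. Let $z'_i=\min(1,\alpha z_i)$ and $\cA'=\{i:z_i'<1\}$. Then $\langle c_j,z'\rangle\le\alpha b_j$, and $z'(U)\le|U\setminus U'|+\alpha\,r_\ell(U')$ for all $U'\subseteq U\subseteq E_\ell$. So $z'$ is feasible for the instance in which the budgets are multiplied by $\alpha$ and each $\cM_\ell$ is replaced by its matroid of $\alpha$-independent sets.

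For $i\in\cA'$, we have $z_i'=\alpha z_i$, and hence $a_i\le(1/\alpha+\zeta)z_i'$. Since $z'\ge z$ everywhere,
\[ \val_{z'}(\mu_x)\ge\val_z(\mu_x)+\log\alpha\sum_{i\in\cA'}a_i . \]
In particular, $\val_{z'}(\mu_x)\ge-L-1$. Apply Theorem~\ref{thm:round} to $(z',x)$ in the new instance, with accuracy $\eps/2$, and use $0\le\sum_{i\in\cA'}a_i\le d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Apply Proposition~\ref{prop:scale} with $\alpha=1$, $\omega_\ell=0$, $\lambda=1/(1-\sigma)+\eps/2$ and accuracy $\eps/2$.
\end{proof}

\begin{proof}[Proof of the $(1-\eps)$ guarantee in Theorem~\ref{thm:matroids}]
Take
\[ \alpha=3,\qquad\omega_\ell=\frac2{3k},\qquad q_\ell=\Big\lceil\frac{3k}2\Big\rceil-1,\qquad\sigma=\frac23,\qquad\lambda=\frac{21}{20}. \]
Then $k\omega_\ell=1-\kappa$ and $k(1-\omega_\ell)/q_\ell\le2/3$, so \eqref{eq:load} holds. We have $\beta=1/63$ and $\lambda<\log3$. Proposition~\ref{prop:scale} therefore gives $p(B)\ge e^{-\eps}\OPT$, with $3q_\ell\le(9k-3)/2$ independent sets.
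\end{proof}

For a single matroid, we can also take $\alpha=2$, $q_1=1$, $\omega_1=\sigma=1/2$ and $\lambda$ slightly above $1$. This gives an $(e/2+\eps)^d$-approximation with only two independent sets.

\begin{proof}[Proof of the $(1-\eps)$ guarantee in Theorem~\ref{thm:knapsack}]
We may assume that all $b_j>0$. Take
\[ \alpha=1.77,\qquad\lambda=0.57,\qquad\sigma=0.005,\qquad\tau_j=0.03\,b_j . \]
Then $\beta>0.003$ and $\lambda<\log\alpha$. Call an element $i$ \emph{large} if $c_{ji}>\sigma\tau_j/m$ for some $j$. A feasible set contains $O(m^2)$ large elements, so we can enumerate the set $T$ of large elements in an optimal solution.

Set the variables of $T$ to $1$ and the other large variables to $0$, and reduce the budgets to $b_j-c_j(T)$. The remaining instance satisfies \eqref{eq:load}, and its optimum is $\OPT$ for the correct guess. Proposition~\ref{prop:scale} gives a set $B'$ with $p(T\cup B')\ge e^{-\eps}\OPT$ and
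\[ c_j(T\cup B')\le c_j(T)+1.77\,(b_j-c_j(T))+0.03\,b_j\le1.8\,b_j . \]
We return the best set over all guesses.
\end{proof}

\section{Reaching the optimum exactly}

Our last step compensates for the remaining loss by adding elements chosen according to a linear objective. Let $B^*$ be an optimal solution, and suppose that we have found $B_0$ with $p(B_0)\ge\OPT/\sqrt2$. Define
\[ w_i=\frac{p(B_0\cup\{i\})}{p(B_0)}-1\ge0\qquad(i\notin B_0). \]

\begin{lemma}\label{lem:finish}
Let $T\subseteq[n]\setminus B_0$ and $X=B^*\setminus(B_0\cup T)$. If $w(T\setminus B^*)\ge2w(X)$, then $p(B_0\cup T)\ge\OPT$.
\end{lemma}

\begin{proof}
Let $Q$ be obtained from $p$ by setting the variables of $B_0$ to $1$ and dividing by $p(B_0)$. It is admissible, with $Q(0)=1$ and $\partial_iQ(0)=w_i$. If $Q(T)\ge\sqrt2$, we are done, so assume $Q(T)<\sqrt2$.

The matrix $-\nabla^2\log Q$ is positive semidefinite, with diagonal entries $(\partial_iQ/Q)^2$. Its $2\times2$ principal minors give the known inequality $Q\,\partial_i\partial_jQ\le2\,\partial_iQ\,\partial_jQ$ on the nonnegative orthant (cf.\ \cite{BH20}). This says that $\partial_iQ/Q^2$ is nonincreasing in every variable. Hence $\partial_iQ/Q^2\le w_i$ everywhere. Let $I=T\cap B^*$. Integrating from $\one_I$ to $\one_{I\cup X}$, we get
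\[ \frac1{Q(I)}-\frac1{Q(I\cup X)}\le w(X). \]
On the other hand, $Q$ has nonnegative coefficients, so $Q(T)\ge Q(I)+w(T\setminus B^*)\ge Q(I)+2w(X)$. As $Q(I)Q(T)\le2$, this implies
\[ \frac1{Q(I)}-\frac1{Q(T)}\ge w(X). \]
Therefore $Q(T)\ge Q(I\cup X)$, that is, $p(B_0\cup T)\ge p(B_0\cup B^*)\ge\OPT$.
\end{proof}

Suppose that we have a \emph{linear routine}: given nonnegative weights, it finds a set that satisfies some relaxed constraints and weighs at least as much as any feasible set. We run it with the weights $w$, taken to be zero on $B_0$, and obtain $T_1\subseteq[n]\setminus B_0$. Then we set the weights on $T_1$ to zero and run it again, obtaining $T_2\subseteq[n]\setminus(B_0\cup T_1)$.

Let $T=T_1\cup T_2$, and let $X$ be as in Lemma~\ref{lem:finish}. Comparing each output with $B^*$ and cancelling the common elements gives
\[ w(T_1\setminus B^*)\ge w\big(B^*\setminus(B_0\cup T_1)\big)\ge w(X),\qquad w(T_2\setminus B^*)\ge w(X). \]
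So the lemma applies, and $p(B_0\cup T_1\cup T_2)\ge\OPT$.

\begin{proof}[Proof of Theorem~\ref{thm:matroids}]
By \cite{LOSZ20}, there is a linear routine whose output is $k$-independent in each matroid. We recall the argument. Start with $z\in P$ maximizing $\langle w,z\rangle$, and clean with $q_\ell=k$. If something is active, the proof of Lemma~\ref{lem:count} shows that there are at most $\sum_{i\in\cA}(1-z_i)<|\cA|$ equations. So they have a nonzero solution $v$ with $\langle w,v\rangle\ge0$. Move along $v$ as far as possible, delete the zero coordinates, and repeat. As in the proof of Theorem~\ref{thm:round}, this ends after polynomially many moves. The set $\supp z$ has weight at least $\langle w,z\rangle$, and it is $k$-independent by Lemma~\ref{lem:feasible}.

We obtain $B_0$ from the $(1-\eps)$ guarantee with $\eps=1/4$. Then $B_0\cup T_1\cup T_2$ is a union of at most $(9k-3)/2+2k=(13k-3)/2$ independent sets in each matroid.
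\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knapsack}]
Round each $c_{ji}$ down to a multiple of $b_j/(10n)$. Dynamic programming over $O(n)^m$ cost vectors finds a set of maximum weight for the rounded instance. Its true costs are at most $1.1\,b_j$, so this is a linear routine. With $B_0$ from the $(1-\eps)$ guarantee, the costs of $B_0\cup T_1\cup T_2$ are at most $(1.8+1.1+1.1)\,b_j=4b_j$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cover}]
Scale the costs to be integers. We may assume that $[n]$ reaches the target and that the set of zero-cost elements does not. Say that a budget $b\ge1$ \emph{succeeds} if the set returned by Theorem~\ref{thm:knapsack} reaches the target, and that $b=0$ fails. Every budget at least the minimum cost succeeds. Binary search finds a budget $b$ that succeeds while $b-1$ fails. The minimum cost is then at least $b$, and our set costs at most $4b$.
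\end{proof}

\appendix

\section{Solving the convex programs}\label{sec:convex}

We use the standard fact that a convex Lipschitz function, evaluable to any accuracy, can be minimized to any additive accuracy in polynomial time over a full-dimensional polytope with a separation oracle \cite{GLS88}.

\begin{proof}[Proof of Lemma~\ref{lem:fit}]
Let $F(\theta)=\log p(ye^{-\theta})+\langle\theta,w\rangle$ and $x=ye^{-\theta}$. For $\theta\ge0$, identity \eqref{eq:gibbs} gives $\val_y(\nu)\le\log p(x)+\langle\theta,a(\nu)\rangle\le F(\theta)$. This proves (a).

For (b), note that $\nabla_iF=w_i-a_i(\mu_x)$, and that $0\preceq\nabla^2F\preceq I$ by \eqref{eq:cov}. We find $\theta$ with $F(\theta)\le F^*+\delta^2/(9n\Theta^2)$. Then every $\theta'$ in the box satisfies $\langle\nabla F(\theta),\theta-\theta'\rangle\le\delta/2$. Otherwise, moving a fraction $\delta/(2n\Theta^2)$ of the way to $\theta'$ would decrease $F$ by at least $\delta^2/(8n\Theta^2)$.

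Choose $\theta'_i=\Theta$ where $\nabla_iF(\theta)<0$, and $\theta_i'=0$ elsewhere. With \eqref{eq:gibbs}, we obtain
\[ \val_y(\mu_x)=F(\theta)-\langle\nabla F(\theta),\theta\rangle\ge F^*-\frac\delta2+\Theta\sum_{i\in J}\max\{a_i(\mu_x)-w_i,\,0\}. \]
The left side is at most $\log p(\one)\le F^*+\Gamma$. So the sum is at most $(\Gamma+1/2)/\Theta$, which is less than $\delta$. Both conclusions hold with inverse-polynomial slack, so $x$ can be rounded to a rational vector of polynomial size.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:relax}]
Let $\xi=\min\{\zeta/3,\ \eps/(2n+2)\}$. For $\bar z\in P$, put $z=(1-\xi)\bar z+\frac\xi n\one\in P$. Let $G(\bar z)$ be the quantity $F^*$ of Lemma~\ref{lem:fit} for
\[ y=z,\qquad J=[n],\qquad w=\frac z{1-\xi},\qquad\Gamma=2L+n+1,\qquad\delta=\frac{\xi^2}n . \]
As a minimum of concave functions, $G$ is concave. It has a polynomially bounded Lipschitz constant, since $z_i\ge\xi/n$, and it can be evaluated by convex minimization. So we can find $\bar z\in P$ with $G(\bar z)\ge\max_PG-\xi$.

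Let $B^*$ be optimal, and consider $\bar z=\one_{B^*}$ and $\nu=\mu_{\one_{B^*}}$. Then $a(\nu)\le w$, and
\[ \val_z(\nu)\ge\log\OPT+n\log(1-\xi)\ge\log\OPT-2n\xi . \]
By Lemma~\ref{lem:fit}(a), the point we found therefore has $G(\bar z)\ge\log\OPT-(2n+1)\xi\ge-L-1$. Lemma~\ref{lem:fit}(b) now gives $x$ with $\val_z(\mu_x)\ge\log\OPT-\eps$ and $a_i(\mu_x)\le z_i/(1-\xi)+\xi^2/n\le(1+3\xi)z_i$.
\end{proof}

\section{Numerical precision}\label{sec:bits}

The only quantity that Algorithm~\ref{alg:round} must keep exactly is $z$. The step length $t_0$ can be rounded down to a rational, adjusting $R$ accordingly. In each move, we round $v$ to a fixed polynomial number of bits, and project the result orthogonally onto the solution space of the equations. The coefficients of these equations come from the input, so the resulting vector $\tilde v$ has a bit size bounded by a fixed polynomial.

We move $z$ along $\tilde v$, and still define $\nu$ through $u$. The step length is either $t_0$ or of the form $(r(U)-z(U))/\tilde v(U)$, where a bound $z_i\le1$ is treated as a singleton of rank $1$. Hence the common denominator of $z$ grows by polynomially many bits per iteration.

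On the coordinates that move, we have $z_i\ge\eta/4$. On $[\eta/4,1]$, the function $\log\varphi$ has modulus of continuity $O(\lambda\sqrt s/\eta^2)$. So with inverse-polynomial precision, replacing $v$ by $\tilde v$ changes the ratios $a_i(\nu)/z_i$ and the value of $\nu$ by at most $\delta/4$. The same holds for the approximate evaluation of logarithms and of $\varphi$. Calling Lemma~\ref{lem:fit} with $\delta/2$ in place of $\delta$ absorbs these errors.

\end{document}
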